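\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\br}{\bar\rho}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cOl}{\mathcal{O}_{\rm loc}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\fm}{\mathfrak{m}}
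\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title{\textbf{Asymptotic Stability of the Front\\ in a Vlasov-Boltzmann Binary Mixture}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Below the critical temperature, a binary mixture on the line with hard sphere collisions and repulsion between different species has stationary fronts joining its two pure phases. Esposito, Guo and Marra proved that a front is stable under small perturbations with a reflection symmetry, and left convergence to equilibrium open. We remove the symmetry and prove uniform convergence to the family of fronts, at every subcritical temperature. For integrable perturbations the distance to this family decays in $L^2$ at the optimal rate $t^{-1/4}$, and the solution converges to a single front. Its position is an explicit function of the initial masses and momentum.
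\end{abstract}

\section{Introduction and Main Results.}

An interface between two coexisting phases minimizes the free energy, but so do all its translates. A general perturbation therefore moves it, and thermodynamics alone does not say whether it comes to rest, or where. We answer these questions for the kinetic model of Bastea and Lebowitz \cite{BL}, in the setting of \cite{EGM}.

Two species of equal mass have densities $f_i(t,x,\xi)\ge0$, $i=1,2$, where $x\in\R$ and $\xi=(v,\zeta)\in\R\times\R^2$. Indices are taken modulo $2$ and $\rho_i=\int f_i\,d\xi$. The equations are
\begin{equation}\label{main}
\pt_tf_i+v\pt_xf_i-\pt_x(U*\rho_{i+1})\,\pt_vf_i=Q_i(f):=Q(f_i,f_1+f_2).
\end{equation}
The potential $U\ge0$ is smooth and even, is supported in $[-1,1]$, and has integral $1$. The collision operator is
\[
Q(h_1,h_2)(\xi)=\int_{\R^3\times\mathbb S^2}B\,\{h_1(\xi_*)h_2(\xi_*')-h_1(\xi)h_2(\xi')\}\,d\xi'd\omega,\qquad B=|(\xi-\xi')\cdot\omega|,
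\]
with $\xi_*=\xi-[(\xi-\xi')\cdot\omega]\omega$ and $\xi_*'=\xi'+[(\xi-\xi')\cdot\omega]\omega$.

Let $\mu_\beta=(\beta/2\pi)^{3/2}e^{-\beta|\xi|^2/2}$. For $\beta>1$ the pure phases of total density $2$ are $(\rho^+,\rho^-)\mu_\beta$ and $(\rho^-,\rho^+)\mu_\beta$, where
\[
\rho^+>\rho^->0,\qquad \rho^++\rho^-=2,\qquad \log(\rho^+/\rho^-)=\beta(\rho^+-\rho^-).
\]
The logarithmic mean exceeds the geometric mean, so $\beta^2\rho^+\rho^-<1$. We use the following known facts about the front; see \cite{CCELM} and Theorem 1.1 and Lemma 2.1 of \cite{EGM}.

\begin{theorem}\label{front}
For $\beta>1$ there is a smooth positive pair $\br=(\br_1,\br_2)$, with $\br_1$ increasing from $\rho^-$ to $\rho^+$ and $\br_2(x)=\br_1(-x)$, such that $\log\br_i+\beta U*\br_{i+1}$ is a constant independent of $i$. All derivatives of $\br$ decay exponentially. The operator
\[
(An)_i=n_i/\br_i+\beta U*n_{i+1}
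\]
satisfies $A\br'=0$, and $\la n,An\ra\ge c_0\|n\|_{L^2}^2$ for some $c_0>0$ whenever $\la n,\br'\ra=0$.
\end{theorem}

Thus $M=\br\mu_\beta$ and its translates $M^a=M(\cdot-a)$ are stationary solutions. With $n=\rho-\br$, the entropy-energy functional of \cite{EGM} can be written as
\[
\cH(f)=\sum_i\iint\Big\{f_i\log\frac{f_i}{M_i}-f_i+M_i\Big\}dx\,d\xi+\beta\int n_1\,U*n_2\,dx .
\]
Fix $\gamma>3/2$ and let $w=(1+|\xi|^2)^\gamma$. We consider data
\begin{equation}\label{data}
f(0)=M+\sqrt M g_0\ge0,\qquad g_0,\ \pt_xg_0,\ \pt_vg_0\in L^2 .
\end{equation}
The derivatives need not be small.

\begin{theorem}[Stability and convergence]\label{stab}
Let $\beta>1$. There are $\e_*>0$ and $C$ such that, if (\ref{data}) holds and
\[
\e:=\|wg_0\|_{L^\infty}+|\cH(f(0))|^{1/2}\le\e_*,
\]
then (\ref{main}) has a global solution $f\ge0$, unique in the class of Lemma \ref{local} applied on successive time intervals. There is $a\in C^1[0,\infty)$ such that the function $g$ defined by $f(t,y+a(t),\xi)=M(y,\xi)+\sqrt{M(y,\xi)}\,g(t,y,\xi)$ satisfies
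\begin{gather}
|a(0)|+\sup_{t\ge0}\{\|wg(t)\|_{L^\infty}+|a'(t)|\}\le C\e,\label{bound}\\
\lim_{t\to\infty}\{\|wg(t)\|_{L^\infty}+|a'(t)|\}=0.\label{conv}
\end{gather}
\end{theorem}

\noindent{\bf Remark 1.1}: {\it The stability theorem of \cite{EGM} gives (\ref{bound}), with $a\equiv0$, for data such that $g_{0,1}(x,v,\zeta)=g_{0,2}(-x,-v,\zeta)$. For these data our $a$ vanishes too, and (\ref{conv}) is the convergence left open there.}
\medskip

For integrable data, the excess masses, the momentum and the speed of sound are
\[
\mathsf m_i=\iint(f_i(0)-M_i),\qquad \mathsf p=\sum_i\iint\xi f_i(0)\in\R^3,\qquad c=\Big(\frac5{3\beta}+\rho^+\rho^-\Big)^{1/2}.
\]

\begin{theorem}[Decay and selection]\label{decay}
Let $\beta>1$. There are $\e_*>0$ and $C$ such that, if (\ref{data}) holds and $\e:=\|wg_0\|_{L^\infty}+\|g_0\|_{L^1_xL^2_\xi}\le\e_*$, then Theorem \ref{stab} applies and
\begin{equation}\label{rate}
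\|g(t)\|_{L^2}+\|wg(t)\|_{L^\infty}\le\frac{C\e}{(1+t)^{1/4}},\qquad
\int_t^\infty\|wg(s)\|_{L^\infty}^4ds\le\frac{C\e^4}{1+t}.
\end{equation}
Moreover $|a(t)|\le C\e$ and
\begin{equation}\label{shift}
\lim_{t\to\infty}a(t)=\frac{\mathsf p_1}{4c}-\frac{\mathsf m_1-\mathsf m_2}{2(\rho^+-\rho^-)}.
\end{equation}
If $\mathsf p\ne0$, the $L^2$ rate is exact:
\begin{equation}\label{sharp}
\liminf_{t\to\infty}\ t^{1/4}\inf_{a\in\R}\big\|(f(t)-M^a)/\sqrt{M^a}\big\|_{L^2}>0 .
\end{equation}
\end{theorem}

\noindent{\bf Remark 1.2}: {\it The proofs are unchanged if $Q$ is multiplied by a positive constant. So the theorems hold at any Knudsen number, and the limit (\ref{shift}) does not depend on it. The second bound in (\ref{rate}) is the $L^\infty$ rate $t^{-1/2}$ in time average. We do not prove that rate pointwise in time, and we obtain no rate in (\ref{shift}).}
\medskip

Besides \cite{EGM}, the closest results are the following. On a large periodic interval, stability up to translations of the two-interface equilibrium was proved in \cite{EGM3}. When collisions are replaced by a Fokker-Planck operator, the front attracts symmetric perturbations at a small algebraic rate \cite{EGM2}. Relaxation without symmetry is known for conservative gradient flows on the line: see \cite{CCO} for a nonlocal equation, and \cite{OSW} for optimal rates for the Cahn-Hilliard equation. In these dissipative models momentum and energy are not conserved, and there are no sound waves.

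The first difficulty is that the front has large amplitude, which obstructs high order energy estimates. As in \cite{EGM}, we combine the entropy with the $L^2$--$L^\infty$ method of \cite{G2}, now in a frame that follows the front. The entropy production then controls the gradients of the chemical potentials, the velocity and the temperature in $H^{-1}$. This step uses the moment method of \cite{G1}, and it gives (\ref{conv}).

The second difficulty is that quadratic terms are critical in one dimension, so no power of $t$ may be lost. We exchange the names of the two species on the left of the front. The conserved densities then solve a \emph{constant coefficient} Navier-Stokes system on the whole line, up to subcritical or small errors and one unknown point source. The source accounts for the minority particles absorbed by the front, and it radiates sound. We bound it with an explicit self-similar test function. Combining a Nash-type inequality with duality is an idea of \cite{OSW}, and the splitting into diffusion waves is classical \cite{K,LZ}.

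In Section 2 we study the entropy-energy functional, and in Section 3 we prove (\ref{bound}). Section 4 contains the dissipation estimate and the proof of (\ref{conv}). The effective equation is derived in Section 5. Section 6 proves (\ref{rate}), and Section 7 proves (\ref{shift}) and (\ref{sharp}).

\section{Entropy-Energy Estimate.}

From now on we use $\sqrt\beta\,\xi$ and $t/\sqrt\beta$ as velocity and time. Then $\mu_\beta$ becomes $\mu=\mu_1$, $U$ becomes $V=\beta U$, and $c^2=\frac53+\beta\rho^+\rho^-$. The operator $Q$ and the ratio $\mathsf p_1/c$ are unchanged. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the $L^2$ norm and product, and $\ls$ for inequality up to a constant depending only on $\beta,U,\gamma$. We set
\[
(\varphi,F)=\sum_i\int\varphi_iF_i\,d\xi,\quad \varrho=\br_1+\br_2,\quad \bar\Phi_i=V*\br_{i+1},\quad \phi_i=V*n_{i+1},\quad \fh=\|\sqrt f-\sqrt M\| .
\]
In this section $f=M+\sqrt Mg\ge0$, with $g\in L^2$ and $\|wg\|_\infty\le\delta$ small. In particular $f\ls\sqrt\mu$, so $|f-M|\ls\mu^{1/4}|\sqrt f-\sqrt M|$.

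\begin{lemma}\label{coerc}
The value of $\cH(f)$ does not change if $M$ is replaced by a translate, and $\cH(f)\ls\|g\|^2$. There is a unique $a$ near $0$, with $|a|\ls\delta$, such that $f(\cdot+a)$ satisfies
\begin{equation}\label{orth}
\la n,\br'\ra=0 .
\end{equation}
If $f$ satisfies (\ref{orth}), then $\fh^2\ls\cH(f)$.
\end{lemma}

\begin{proof}
The derivative of $\cH$ under translation of $M$ is $\la n,A\br'\ra=0$. The upper bound follows from $s\log s-s+1\le(s-1)^2$. The derivative in $a$ of $\la\rho-\br(\cdot-a),\br'(\cdot-a)\ra$ is $\|\br'\|^2+O(\delta+|a|)$, which gives $a$. Finally, split $\log(f/M)=\log(f/\rho\mu)+\log(\rho/\br)$. Using $s\log s-s+1\ge(\sqrt s-1)^2$ and $\|n\|_\infty\ls\delta$, we get
\[
\cH(f)\ge\|\sqrt f-\sqrt{\rho\mu}\|^2+\tfrac12\la n,An\ra-C\delta\|n\|^2 .
\]
Now apply Theorem \ref{front}.
\end{proof}

The linearized collision operator at the point $x$ is
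\[
(\cL\varphi)_i=\sum_j\br_j(x)\int B\mu(\xi')\{\varphi_i(\xi)+\varphi_j(\xi')-\varphi_i(\xi_*)-\varphi_j(\xi'_*)\}\,d\xi'd\omega .
\]
It is symmetric and nonnegative in $L^2(M\,d\xi)$. Its null space consists of the collision invariants $\varphi_i=\alpha_i+\alpha_3\cdot\xi+\alpha_4|\xi|^2$. On the orthogonal complement, $(\varphi,M\cL\varphi)\gtrsim((1+|\xi|)\varphi^2,M)$; see for instance \cite{DJMZ}. By scaling and Galilean invariance, this gap is uniform over Maxwellians near $M$.

Let $\cM=(\cM_1,\cM_2)$ be the local Maxwellians, with common velocity and temperature, that have the same two densities, total momentum and total kinetic energy as $f$. Put $R=f-\cM$ and $r=\sqrt f-\sqrt\cM$. Then
\begin{equation}\label{Rr}
|R|\ls\delta\sqrt\mu,\qquad |r|\ls\delta^{1/2}\mu^{1/4},\qquad |R|\ls\mu^{1/4}|r| .
\end{equation}

\begin{lemma}\label{prod}
At each $x$, $\ -(\log f,Q(f))\gtrsim\sum_i\int r_i^2\,d\xi$.
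\end{lemma}

\begin{proof}
Since $(s-s')\log(s/s')\ge4(\sqrt s-\sqrt{s'})^2$, the left side is at least
\[
\sum_{i,j}\int B\Big\{\sqrt{f_i(\xi_*)f_j(\xi_*')}-\sqrt{f_i(\xi)f_j(\xi')}\Big\}^2 .
\]
Insert $\sqrt f=\sqrt\cM+r$. The terms of order zero cancel, and the linear terms give the quadratic form of the linearization at $\cM$. Let $|r|_1^2=\sum_i\int(1+|\xi|)r_i^2$, and let $\mathbf P$ project onto $\sqrt\cM$ times the invariants. We obtain the lower bound $C^{-1}|(I-\mathbf P)r|_1^2-C|r|_1^4$. Now $R=2\sqrt\cM r+r^2$ is orthogonal to the invariants, so $|\mathbf Pr|_1\ls\int(1+|\xi|^2)|r|^2\ls\delta^{1/2}|r|_1$. Also $|r|_1^2\ls\delta$. The lemma follows.
\end{proof}

\section{Weighted $L^\infty$ Stability.}

In a frame $y=x-a(t)$ the perturbation solves
\begin{multline}\label{geq}
\{\pt_t+(v-a')\pt_y-(\bar\Phi_i'+\phi_i')\pt_v+\nu\}g_i\\
=(Kg)_i+\Big(a'\frac{\br_i'}{\br_i}-v\phi_i'\Big)\Big(\sqrt{M_i}+\frac{g_i}2\Big)+\Gamma_i(g,g).
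\end{multline}
Here $\nu-K=\sqrt M\cL M^{-1/2}$, $\nu=\varrho\int B\mu\asymp1+|\xi|$ and $\Gamma_i(g,g)=Q_i(\sqrt Mg)/\sqrt{M_i}$. We recall the standard hard sphere estimates \cite{Gl,G2}. The operator $K$ is bounded on $L^2$, and its kernel is dominated by a multiple of
\[
k(\xi,\xi')=\{|\xi-\xi'|+|\xi-\xi'|^{-1}\}\exp\Big\{-\frac{|\xi-\xi'|^2}8-\frac{(|\xi|^2-|\xi'|^2)^2}{8|\xi-\xi'|^2}\Big\}.
\]
If $w_*=w$, or $w_*=e^{\alpha|\xi|^2}$ with $0\le\alpha<1/4$, then for some $\alpha'>0$
\begin{equation}\label{grad}
\int k(\xi,\xi')\frac{w_*(\xi)}{w_*(\xi')}e^{\alpha'|\xi-\xi'|^2}d\xi'\le\frac C{1+|\xi|}.
\end{equation}
The gain and loss parts of $\Gamma$ satisfy $|w\Gamma(g,g')|\ls\nu\|wg\|_\infty\|wg'\|_\infty$ and, at each $y$,
\begin{equation}\label{tri}
\Big|\int\Gamma(g,g')g''d\xi\Big|\ls|g|_1|g'|_1|g''|_1,\qquad |g|_1\ls\|wg\|_\infty .
\end{equation}
By translation invariance of $Q$, $\pt_v\Gamma(g,g')$ equals $\Gamma(\pt_vg,g')+\Gamma(g,\pt_vg')$ plus a term that obeys (\ref{tri}). Let $[\![g]\!]^2=\sup_t\|g\|^2+\int\|\sqrt\nu g\|^2dt$.

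\begin{lemma}\label{local}
There are $\delta_1,t_1,C_1>0$ such that, if (\ref{data}) holds and $\|wg_0\|_\infty\le\delta_1$, then (\ref{main}) has a solution $M+\sqrt Mg\ge0$ on $[0,t_1]$ with
\[
g\in C_tL^2,\qquad [\![g]\!]+[\![\nabla_{x,v}g]\!]<\infty,\qquad \|wg(t)\|_\infty\le C_1\|wg_0\|_\infty .
\]
It is unique among solutions with this regularity and $\|wg\|_\infty\le C_1\delta_1$. For $s\le t$,
\begin{equation}\label{Hthm}
\cH(f(t))+C^{-1}\int_s^t\|r\|^2\le\cH(f(s)).
\end{equation}
\end{lemma}

\begin{proof}
Start from $f^0=M$. Define $f^{k+1}$ by (\ref{main}), with the force, the gain term and the collision frequency computed from $f^k$. Then $f^{k+1}\ge0$, and $g^{k+1}$ solves a linear version of (\ref{geq}) with $a=0$. Put $H_k=\sup_t\|wg^k\|_\infty$. Integration along characteristics gives
\[
H_{k+1}\ls\|wg_0\|_\infty+t_1H_k+H_k(H_k+H_{k+1}),
\]
so $H_k\le C_1\|wg_0\|_\infty$ if $t_1,\delta_1$ are small.

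Next use the $L^2$ energy estimate for the equation and for its $x$ and $v$ derivatives. All derivatives of the force in $x$ are bounded. In (\ref{tri}) we bound an undifferentiated factor by $H_k$ or $H_{k+1}$. This gives
\begin{align*}
[\![g^{k+1}]\!]&\ls\|g_0\|+(\delta_1+\sqrt{t_1})([\![g^k]\!]+[\![g^{k+1}]\!]),\\
[\![\nabla g^{k+1}]\!]&\ls\|\nabla g_0\|+[\![g^k]\!]+[\![g^{k+1}]\!]+(\delta_1+\sqrt{t_1})([\![\nabla g^k]\!]+[\![\nabla g^{k+1}]\!]),
\end{align*}
and hence bounds uniform in $k$. In the equation for $g^{k+1}-g^k$, the only term of a new type is the difference of the forces times $\pt_vg^k$. Its norm is $\ls\|g^k-g^{k-1}\|\|\pt_vg^k\|$. So the iteration contracts in $[\![e^{-Nt}\,\cdot\,]\!]$ for $N$ large. The same estimate gives uniqueness and $L^2$ continuity with respect to data bounded in $H^1_{x,v}$.

For the data $(1-\eta)f(0)+\eta M$, the characteristics give $|\log f|\le C_\eta(1+|\xi|^2)$, so we may multiply (\ref{main}) by $\log(f/M)$. The force contributes $-\sum_i\int\phi_i'\int vf_i$, which cancels $\frac d{dt}\int n_1V*n_2$. Hence $\frac d{dt}\cH=\int(\log f,Q(f))dx$. Apply Lemma \ref{prod} and let $\eta\to0$.
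\end{proof}

We now determine $a(t)$ by (\ref{orth}), and write all functions in the frame $y=x-a(t)$. Assume for the moment that $\|wg\|_\infty\le\delta$ is small on $[0,T]$. With $j_i=\int vf_i\,d\xi$ we have $\pt_t\rho_i+\pt_y(j_i-a'\rho_i)=0$. The implicit function theorem gives $a\in C^1$ and
\begin{equation}\label{adot}
\sum_i\int\br_i''(j_i-a'\rho_i)\,dy=0,\qquad \sum_i\int\br_i''\rho_i\,dy=-\|\br'\|^2+O(\delta).
\end{equation}
Therefore
\begin{equation}\label{fm}
|a'|+\|\phi'\|_\infty\ls\fm:=\sup_{y_0}\int_{|y-y_0|\le1}\int(1+|\xi|)|f-M|\,d\xi\,dy\ls\min\{\fh,\|wg\|_\infty\}.
\end{equation}

Let $Y(s_1)$ be the position at time $s_1$ of the characteristic of species $i$ through $(s,y,v')$.

\begin{lemma}\label{char}
Let $I=[s-T_0,s]\cap[0,T]$ and $F\ge0$. For all $N,\eta>0$,
\[
\int_I\int_{-N}^NF(s_1,Y(s_1))\,dv'ds_1\le C_{T_0,N}\,\eta\sup F+C_{T_0,N,\eta}\int_I\sup_{y_0}\int_{|y'-y_0|\le1}F(s_1,y')\,dy'ds_1 .
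\]
\end{lemma}

\begin{proof}
The function $Z=\pt_{v'}Y$ solves $\ddot Z=-(\bar\Phi_i+\phi_i)''(s_1,Y)Z$, with $Z(s)=0$ and $\dot Z(s)=1$. Hence $|Z|+|\dot Z|\ge1/C_{T_0}$ and $|\ddot Z|+|\pt_{v'}Z|\le C_{T_0}$ on $I$. Divide $I$ into intervals of small length depending only on $T_0$. If $\eta$ is small and $|Z|\le\eta$ somewhere in one of them, then $|\dot Z|\ge1/(4C_{T_0})$ throughout it. So the set of $(s_1,v')$ where $|Z|\le\eta$ has measure at most $C_{T_0,N}\eta$.

For fixed $s_1$, divide $[-N,N]$ into intervals of length at most $\eta/(2C_{T_0})$. On each one that meets $\{|Z|>\eta\}$ we have $|Z|\ge\eta/2$, and we change variables from $v'$ to $Y$.
\end{proof}

\begin{lemma}\label{linf}
There is $\nu_0>0$ such that, if $\delta$ is small, then for $t\le T$
\begin{align}
\|wg(t)\|_\infty&\ls e^{-\nu_0t}\|wg(0)\|_\infty+\int_0^te^{-\nu_0(t-s)}\fm(s)\,ds,\label{Linf}\\
\|g(t)\|^2&\ls e^{-\nu_0t}\|g(0)\|^2+\int_0^te^{-\nu_0(t-s)}\fh(s)^2ds.\label{L2}
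\end{align}
\end{lemma}

\begin{proof}
Take $\nu_0$ with $\nu\ge8\nu_0$. Let $H(t)=\sup_{s\le t}e^{-\nu_0(t-s)}\|wg(s)\|_\infty$, and let $G(t)$ be $\delta H(t)$ plus the right side of (\ref{Linf}). The force is bounded, so $w(\xi)\ls(1+t-s)^{2\gamma}w(\xi(s))$ along the characteristic $(Y(s),\xi(s))$ through $(t,y,\xi)$. The last two terms of (\ref{geq}), multiplied by $w$, are $\ls\fm+\nu\delta\|wg\|_\infty$. With $k_w=k\,w(\xi)/w(\xi')$, Duhamel's formula gives
\[
|wg(t,y,\xi)|\ls G(t)+\int_0^te^{-2\nu_0(t-s)}\int k_w(\xi(s),\xi')\,|wg(s,Y(s),\xi')|\,d\xi'ds .
\]
Insert this inequality into itself. Since $e^{\nu_0t}G$ is nondecreasing, we obtain $CG(t)$ plus an integral over $s_1<s<t$ and $\xi',\xi''$, with two kernels and the factor $e^{-2\nu_0(t-s_1)}$.

The times $s_1\le t-T_0$ contribute at most $Ce^{-\nu_0T_0/2}H(t)$. By (\ref{grad}), restricting each kernel to velocities of size at most $N$ and at mutual distance at least $1/N$ costs $o(1)H(t)$ as $N\to\infty$. The restricted kernels are bounded, and we apply Lemma \ref{char} to $F=\int_{|\xi''|\le N}|wg|\,d\xi''$. The result is
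\[
\|wg(t)\|_\infty\le CG(t)+\{Ce^{-\nu_0T_0/2}+o(1)+C_{T_0,N}\eta\}H(t)+C_{T_0,N,\eta}\int_0^te^{-\nu_0(t-s)}\fm\,ds .
\]
The same bound holds for $H(t)$, because the right side times $e^{\nu_0t}$ is nondecreasing. Choose $T_0,N$ large and $\eta,\delta$ small to get (\ref{Linf}).

For (\ref{L2}), multiply (\ref{geq}) by $g$. By (\ref{tri}), and since $|a'|+\|\phi'\|\ls\fh$,
\[
\frac d{dt}\|g\|^2+\|\sqrt\nu g\|^2\ls\|g\|^2+\fh^2 .
\]
For $N$ large, the part $|\xi|\ge N$ of $\|g\|^2$ is absorbed on the left. The rest is at most $C_N\fh^2$.
\end{proof}

\begin{proof}[Proof of (\ref{bound})]
As long as $\|wg\|_\infty\le\delta$, Lemma \ref{coerc}, (\ref{Hthm}) and (\ref{fm}) give $\fm\ls\e$. Then (\ref{Linf}) gives $\|wg\|_\infty\le C\e$. Apply Lemma \ref{local} at time $t$ around $M^{a(t)}$. It extends the solution to $t+t_1$, with $\|wg\|_\infty\le C'\e\le\delta$ if $\e_*$ is small. Induction gives a global solution and (\ref{bound}).
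\end{proof}

\section{Hydrodynamic Dissipation.}

Set $E(t)=\cH(f(t))^{1/2}$, which is continuous and nonincreasing, and $\delta(t)=\|wg\|_\infty+E\ls\e$. Define
\[
u=\frac{(\xi,f)}\varrho,\qquad \theta=\frac{(|\xi|^2-3,f)}{3\varrho},\qquad \lambda_i=(An)_i-\Big(\frac32+\bar\Phi_i\Big)\theta .
\]
We use the $\R^6$-valued fields $X=(n,u,\theta)$ and $W=(\lambda,u,\theta)$, the regularization $\tilde W=(1-\pt_y^2)^{-1}W$, and the quantities
\[
D^2=\|r\|^2+\|\pt_yW\|_{H^{-1}}^2,\qquad \Lambda=\sqrt{ED}.
\]
The symbol $\cO(G)$ denotes a function with $L^2_y$ norm $\ls G(t)$. We write $\cOl(G)$ if the same bound holds after multiplication by any power of $1+|y|$. Since $\|X\|+\|r\|\ls E$,
\begin{equation}\label{W}
D\ls\Lambda\ls E,\qquad W-\tilde W=\cO(D),\qquad \pt_y\tilde W=\cO(D),\qquad \|\tilde W\|_\infty\ls\Lambda .
\end{equation}
Note also that $\Lambda^2\le\delta D$.

In a pure phase, replace $V*$ by multiplication by $\beta$. The relation between $X$ and $W$ then becomes algebraic, and it is invertible because $\beta^2\rho^+\rho^-<1$. Let $X^\infty(y)$ correspond to $\tilde W(y)$ in the phase at $\mathrm{sgn}(y)\infty$.

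\begin{lemma}\label{fields}
We have $X=X^\infty+\cO(\Lambda)$. There is $X^\sharp$ with $X=X^\sharp+\cO(D)$ and
\begin{gather}
\|X^\sharp\|_\infty+\|\pt_yX^\sharp\|+\|\phi'\|_{H^1}+\fm\ls\Lambda,\label{sharpX}\\
|\tilde\lambda_1(0)-\tilde\lambda_2(0)|+|a'-\tilde u_1(0)|\ls D.\label{trace}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{W}), $\|n^\infty\|_\infty\ls\Lambda$ and $n^\infty(\cdot+h)-n^\infty=\cO(\Lambda)$ for $|h|\le1$. Since $\br$ converges exponentially, $A(n-n^\infty)=\cO(\Lambda)$. By (\ref{orth}), $|\la n-n^\infty,\br'\ra|\ls\Lambda$. So Theorem \ref{front} gives $n-n^\infty=\cO(\Lambda)$, and hence $\|\phi\|_\infty+\|\phi'\|_{H^1}\ls\Lambda$. Take $u^\sharp=\tilde u$, $\theta^\sharp=\tilde\theta$ and
\[
n_i^\sharp=\br_i\{\tilde\lambda_i+(\tfrac32+\bar\Phi_i)\tilde\theta-\phi_i\}.
\]
Then (\ref{sharpX}) follows; for $\fm$ we use $|f-M|\ls\mu^{1/4}(|r|+|X|)$.

Next, $W=\tilde W(0)+\cO(D)$ after multiplication by an exponentially decaying function. Insert this in
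\[
0=\la An,\br'\ra=\sum_i\int\br_i'\{\lambda_i+(\tfrac32+\bar\Phi_i)\theta\}\,dy .
\]
The coefficient of $\tilde\theta(0)$ vanishes by the symmetry of the front, and $\int\br_1'=-\int\br_2'\neq0$. This bounds the first term in (\ref{trace}). For the second, insert $j_i=\rho_iu_1+O(|X|^2)+\cO(D)$ in (\ref{adot}), and use $|X|^2\ls\Lambda^2+\cO(\delta D)$.
\end{proof}

Write $f=M+f^{(1)}+f^\perp$, where
\[
f_i^{(1)}=M_i\Big\{\frac{n_i}{\br_i}+u\cdot\xi+\theta\frac{|\xi|^2-3}2\Big\},\qquad f^\perp=R+f^{(2)} .
\]
Here $f^{(2)}=\cM-M-f^{(1)}$ is a smooth function of $X$ and $\br$ that vanishes to second order at $X=0$. Let $\chi_1=(1,0,\xi,\frac12|\xi|^2+\bar\Phi_1)$ and $\chi_2=(0,1,\xi,\frac12|\xi|^2+\bar\Phi_2)$. Using $\br_i'=-\bar\Phi_i'\br_i$, we can write (\ref{main}) exactly as
\begin{multline}\label{master}
\pt_t(f_i-M_i)+M_iv\chi_i\cdot\pt_yW+\br_i'\mu\,(u_1-a')+(v\pt_y-\bar\Phi_i'\pt_v)f_i^\perp\\
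=Q_i(f)+(a'\pt_y+\phi_i'\pt_v)(f_i-M_i).
\end{multline}

Put $D_0=\|r\|+\delta D$. We call a function of $y$ \emph{slow} if it is $\cO(\Lambda)$ and has the form $\cO(D_0)+G$ with $\|G\|_\infty+\|\pt_yG\|\ls\delta D$. The derivative of a slow function has $H^{-1}$ norm $\ls D_0$. Its product with an exponentially decaying function is $\cOl(D_0)$.

Let $\varphi=(\varphi_1(\xi),\varphi_2(\xi))$ satisfy $|\varphi|+|\pt_v\varphi|\ls e^{|\xi|^2/16}$. By (\ref{Rr}), $(\varphi,R)=\cO(\|r\|)$. By Lemma \ref{fields}, replacing $X$ by $X^\sharp$ in $(\varphi,f^{(2)})$ costs $\cO(\delta D)$. Hence $(\varphi,f^\perp)$ and $a'(\varphi,f-M)$ are slow, and the moments of $\phi_i'\pt_v(f_i-M_i)$ are $\cO(\delta D)$. Expanding $Q$ around $\cM$ gives $(\varphi,Q(f))=-(\cL\varphi,R)+\cO(\delta D)$. So the moments of (\ref{master}) are
\begin{multline}\label{mom}
\pt_t(\varphi,f-M)+(\varphi,Mv\chi)\cdot\pt_yW+(u_1-a')(\varphi,\br'\mu)\\
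=-(\cL\varphi,R)+\pt_yF+\cOl(D_0)+\cO(\delta D),\qquad F\text{ slow}.
\end{multline}
The third term on the left is $\cOl(D)$, by (\ref{trace}).

\begin{lemma}\label{diss}
For all $s\ge0$, $\ \int_s^\infty D^2dt\ls E(s)^2$.
\end{lemma}

\begin{proof}
The right side of (\ref{mom}) has $H^{-1}$ norm $\ls D_0$. Taking collision invariants for $\varphi$ gives $\|\pt_tX\|_{H^{-1}}\ls D$, and so $\|\pt_tW\|_{H^{-1}}\ls D$.

Now take $\varphi=v(|\xi|^2-5)$ and $\varphi=v\xi_k-\delta_{1k}|\xi|^2/3$, the same for both species. The second term of (\ref{mom}) is then $5\varrho\,\pt_y\theta$ and $(1+\delta_{1k}/3)\varrho\,\pt_yu_k$, respectively. The third term vanishes, and $(\varphi,f-M)=(\varphi,f^\perp)$. For $Z=\theta,u_1,u_2,u_3$ we thus have an equation
\[
\pt_t\Xi+\pt_yZ=G,\qquad \|G\|_{H^{-1}}+\|\pt_y\Xi\|_{H^{-1}}\ls D_0,\qquad \|\Xi\|\ls E .
\]
It follows that
\[
\frac d{dt}\la\Xi,\pt_y\tilde Z\ra+\|\pt_yZ\|_{H^{-1}}^2=\la G,\pt_y\tilde Z\ra-\la\pt_y\Xi,\pt_t\tilde Z\ra\ls D_0D .
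\]
Let $D_1=\|\pt_y(u,\theta)\|_{H^{-1}}$. The choice $\varphi=v$ for species $i$ alone gives the same equation for $Z=\lambda_i$, with $\Xi=j_i/\br_i$ and with $D_0+D_1$ in place of $D_0$.

Let $I=\int_s^tD^2$. By (\ref{Hthm}), $\int_s^tD_0^2\ls E(s)^2+\e^2I$. Integrating the above inequalities,
\[
\int_s^tD_1^2\ls E(s)^2+E(s)\sqrt I+\e I,\qquad I\ls E(s)^2+\sqrt I\Big(\int_s^tD_0^2+D_1^2\Big)^{1/2}.
\]
For small $\e$, Young's inequality gives $I\ls E(s)^2$.
\end{proof}

\begin{proof}[Proof of (\ref{conv})]
By Lemmas \ref{fields} and \ref{diss},
\begin{equation}\label{m4}
\int_t^\infty\fm^4\ls\int_t^\infty E^2D^2\ls E(t)^4 .
\end{equation}
So (\ref{Linf}) gives $\|wg(t)\|_\infty\to0$, and (\ref{fm}) gives $a'(t)\to0$.
\end{proof}

\section{The Effective Equation.}

We first put the conservation laws in divergence form. Define
\[
\cT(G,H)(y)=-\int_\R\int_0^1hV'(h)\,G(y+sh)\,H(y-(1-s)h)\,ds\,dh .
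\]
This form is symmetric, $\pt_y\cT(G,H)=G\,V'*H+H\,V'*G$, and $\cT(1,H)=V*H$. With $\Phi=\bar\Phi+\phi$, the conserved densities and their fluxes are
\begin{align*}
\bar q+q&=\Big(\rho_1,\ \rho_2,\ (\xi,f),\ (\tfrac12|\xi|^2,f)+\tfrac12\textstyle\sum_i\rho_i\Phi_i\Big),\\
J&=\Big(j_1,\ j_2,\ (v\xi,f)+(\cT(\rho_1,\rho_2),0,0),\ (\tfrac12v|\xi|^2,f)+\tfrac12\textstyle\sum_i\{\Phi_ij_i+\cT(j_i,\rho_{i+1})\}\Big),
\end{align*}
where $\bar q$ is the value at $f=M$. They satisfy
\begin{equation}\label{cons}
\pt_tq+\pt_y\hat J=0,\qquad \hat J=J-a'(\bar q+q).
\end{equation}
The pressure $\bar p=\varrho+\cT(\br_1,\br_2)$ of the front is constant. Put $b(y)=\bar q+(0,0,0,0,0,\bar p)$.

We next define constant matrices attached to the phase at $+\infty$, whose quantities carry a superscript $+$. In that phase the linear part of $q$ is related to $W$ by $W=\sA q$. The matrix $\sA$ is symmetric and positive, with quadratic form
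\[
q\cdot W=\frac{n_1^2}{\rho^+}+\frac{n_2^2}{\rho^-}+2\beta n_1n_2+2|u|^2+3\theta^2 .
\]
Let $\bi=(0,0,1,0,0,0)$ and $\mathbf e=(1,-1,0,0,0,0)$. We have $b^+=(\rho^+,\rho^-,0,0,0,5+2\beta\rho^+\rho^-)$. The linearized pressure is $b^+\cdot W$, and the linearized Euler flux is $\mathsf JW$ with $\mathsf J=b^+\otimes\bi+\bi\otimes b^+$.

Let $\varphi^+$ be the $\R^6$-valued function, orthogonal to the invariants in $L^2(M^+)$, such that $\cL^+\varphi^+-v\chi^+$ is an invariant. It may be used in (\ref{mom}). Indeed, $\psi=\sqrt{M^+}\varphi^+\in L^2$ solves $\nu\psi=K\psi+(\text{polynomial})\sqrt\mu$, and $K$ maps $L^2$ to $L^\infty$. Applying (\ref{grad}) with the truncated weights $\min\{e^{\alpha|\xi|^2},N\}$ gives $|\psi|\le C_\alpha e^{-\alpha|\xi|^2}$ for all $\alpha<1/4$. Differentiating the explicit kernel of $K$ costs a polynomial times $1+|\xi-\xi'|^{-1}$. The singularity stays integrable, so the same bounds hold for $\nabla\psi$.

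The matrix $\mathsf D=(\varphi^+\otimes v\chi^+,M^+)$ is symmetric and nonnegative. A vector $W$ is in its kernel exactly when $v\chi^+\cdot W$ is an invariant, that is, when $W$ is parallel to $(1,1,0,0,0,0)$. Set
\[
\sB=\sA^{1/2}\mathsf J\sA^{1/2},\qquad \sC=\sA^{1/2}\mathsf D\sA^{1/2},\qquad \bk=\sA^{1/2}\mathbf e .
\]
We have $\bi\cdot\sA\bi=\frac12$, $\bi\cdot\sA b^+=0$ and $b^+\cdot\sA b^+=2c^2$. So $\sB$ has the simple eigenvalues $\pm c$ and the fourfold eigenvalue $0$. Let $\Pi_\kappa$, $\kappa\in\{0,\pm c\}$, be its spectral projections. We record three facts.
\begin{itemize}
\item $\sC_\kappa=\Pi_\kappa\sC\Pi_\kappa$ is positive on the range of $\Pi_\kappa$. Indeed, if $\sC z=0$ and $z\ne0$, then $\sB z$ is nonzero and orthogonal to $z$.
\item $\bk_0=\Pi_0\bk\ne0$, because $\mathbf e$ is not in the span of $b^+$ and $\bi$.
\item The reflection $\mathsf R=I-2\bi\otimes\bi$ commutes with $\sA$ and $\sC$, anticommutes with $\sB$, and fixes $\bk$.
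\end{itemize}

Let $\varsigma$ be smooth and odd, with $\varsigma=1$ on $[1,\infty)$, and let $\sS(y)=I+\frac12(\varsigma(y)-1)\,\mathbf e\otimes\mathbf e$. This matrix is the identity for $y\ge1$ and exchanges the species for $y\le-1$. Our unknown and its regular version are
\[
z=\sA^{1/2}\sS q,\qquad \hat z=\sA^{-1/2}\sS\tilde W .
\]
By Lemma \ref{fields},
\begin{equation}\label{zhat}
z=\hat z+\cO(\Lambda),\quad \pt_y\hat z=\cO(D),\quad \|\hat z\|_\infty\ls\Lambda,\quad \bk\cdot\hat z(0)=0,\quad \fh\ls\|\hat z\|+\Lambda .
\end{equation}
We denote by $\cN$ any function $\cN'+\cN''$ such that
\begin{equation}\label{Nstr}
|\cN'|\ls|\hat z|^2,\qquad |\Pi_0\cN'|\ls|\hat z|\,|(I-\Pi_0)\hat z|,\qquad \|\cN''\|\ls\delta D+E|\tilde u_1(0)| .
\end{equation}
In particular $\|\cN\|\ls E\Lambda+\delta D$. Below, $\delta_0$ is the Dirac mass at $y=0$.

\begin{lemma}\label{eff}
There is a function $\sigma(t)$, with $\sigma(0)=0$ and $|\sigma'|\ls D$, such that
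\begin{align}
\pt_tz+\sB\pt_yz&=\sigma'\bk\,\delta_0+\pt_y\{\cN+\cO(D)+\sB\,\cO(\Lambda)\},\label{euler}\\
\pt_tz+\sB\pt_yz-\sC\pt_y^2z&=\sigma'\bk\,\delta_0+\pt_y\{\cN+\cOl(D)+\sB\,\cOl(\Lambda)+\pt_y\cO(\Lambda)+\pt_t\cO(\Lambda)\}.\label{NS}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1: the source.} By (\ref{cons}),
\[
\pt_t(\sS q)+\pt_y(\sS\hat J)=\tfrac12\varsigma'(\hat J_1-\hat J_2)\,\mathbf e .
\]
On $[-1,1]$ we have $\hat J_i=j_i-a'\rho_i=\cO(D)$, by (\ref{trace}). Put $\sigma'=\frac12\int\varsigma'(\hat J_1-\hat J_2)dy$. The right side is then $\sigma'\mathbf e\,\delta_0+\pt_y\cOl(D)$.

\textbf{Step 2: linear terms of the flux.} Let $[Z]=\sup_{|h|\le1}\|Z(\cdot+h)-Z\|$. Consider an operator $\mathcal KZ(y)=\int_{|h|\le1}Z(y+h)\,\pi_y(dh)$, where $\pi_y$ tends exponentially fast to even measures as $y\to\pm\infty$. Then
\begin{equation}\label{rule}
\mathcal KZ-Z\,\mathcal K1\quad\text{is both}\quad\cO([Z])\quad\text{and}\quad\cOl([Z])+\pt_y\cO([Z]).
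\end{equation}
The reason is that $Z(y+h)-2Z(y)+Z(y-h)=\pt_y\int_0^h\{Z(y+s)-Z(y+s-h)\}ds$.

Let $\Sigma=(v\chi,R)$. Then $[u]+[\Sigma]\ls D$ and $[n]\ls\Lambda$. Insert $f=M+f^{(1)}+R+f^{(2)}$ in $J$, and apply (\ref{rule}) to each convolution and each $\cT$. The coefficient of $u_1$ in the energy flux is $\frac52\varrho+\frac12\sum_i\br_i\bar\Phi_i+\cT(\br_1,\br_2)=b_6$. We get
\[
J=b(y)u_1+\Big\{\bar p+n_1+n_2+\varrho\theta+\sum_i\bar\Phi_in_i\Big\}\bi+\Sigma+\text{quadratic terms}+\text{errors}.
\]
The errors are those of (\ref{rule}). Their size is $\Lambda$ in the direction $\bi$, and $D$ in the other directions. By (\ref{trace}),
\[
\sS b\,(u_1-a')=b^+(u_1-a')+\cOl(D).
\]
We now express $u_1$ and the pressure through $\sS q$, using the coefficients of the pure phase. This adds errors of the same kinds, of size $\Lambda$, and quadratic terms in the direction $\bi$. The new errors lie in the span of $b^+$ and $\bi$, which is the range of $\mathsf J$. Up to a function of $t$ alone, we conclude that
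\begin{equation}\label{flux}
\sA^{1/2}\sS\hat J=\sB z+\sA^{1/2}\sS\Sigma+\cN+\mathcal E ,
\end{equation}
once the quadratic terms are shown to be of type $\cN$. Here $\mathcal E$ is both $\cO(D)+\sB\cO(\Lambda)$ and $\cOl(D)+\sB\cOl(\Lambda)+\pt_y\cO(\Lambda)$.

\textbf{Step 3: quadratic terms.} The term $a'q$ is of type $\cN''$, by (\ref{trace}). Terms containing $\Sigma$ are $\cO(\delta D)$. The others are bounded by products of two values of $|X|$ at points within distance $1$ of $y$, or by averages of such products. Lemma \ref{fields} gives
\[
|X(y+h)|\ls|\hat z(y)|+X'+X''\qquad(|h|\le1),
\]
where $\|X'\|+\|X'\|_\infty\ls\Lambda$, $\|X''\|\ls D$ and $\|X''\|_\infty\ls\delta$. So these products are $\ls|\hat z|^2+\cO(\delta D)$.

Outside the direction $\bi$ the fluxes are odd in $v$, and $f^{(2)}$ is even in $v$ when $u_1=0$. There one factor is therefore $u_1$, and $u_1(y+h)=\tilde u_1(y)+\cO(D)$. Since $\Pi_0\sA^{1/2}\bi=0$ and $\tilde u_1=\sA^{1/2}\bi\cdot\hat z$, we obtain (\ref{Nstr}). This proves (\ref{flux}), and with it (\ref{euler}), because $\Sigma=\cO(D)$.

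\textbf{Step 4: viscosity.} Put $\varphi_i^-=\varphi_{i+1}^+$. Multiply (\ref{mom}) for $\varphi^\pm$ by $(1\pm\varsigma)/2$ and add. We treat the terms in turn.
\begin{itemize}
\item The first is $\pt_t\cO(\Lambda)$, since $(\varphi^\pm,f^{(1)})$ vanishes in the phase at $\pm\infty$.
\item The coefficient of $\pt_yW$ differs from $\mathsf D\sS$ by an exponentially decaying matrix. Also $\sS'\tilde W=\cOl(D)$ by (\ref{trace}). So by (\ref{zhat}) this term is $\mathsf D\sA^{1/2}\pt_yz+\cOl(D)+\pt_y\cO(\Lambda)$.
\item Since $R$ is orthogonal to the invariants, the collision term is $-\sS\Sigma+\cOl(D)$.
\item The terms $\pt_yF$ give $\pt_y\cO(\Lambda)+\cOl(D)$.
\end{itemize}
Hence
\[
\sA^{1/2}\sS\Sigma=-\sC\pt_yz+\cOl(D)+\cO(\delta D)+\pt_y\cO(\Lambda)+\pt_t\cO(\Lambda).
\]
Together with (\ref{flux}), this gives (\ref{NS}).
\end{proof}

\section{Decay Rate.}

We now assume the hypotheses of Theorem \ref{decay}. Since $\|g_0\|^2\ls\e^2$, Theorem \ref{stab} applies, and $\|z(0)\|_{L^1}\ls\e$. Fix $T_*$, put
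\[
E_*=\sup_{t\le T_*}(1+t)^{1/4}E(t),
\]
and suppose that $E_*\le1$. Apply Lemma \ref{diss} on dyadic intervals. For $2\le T\le T_*$ this gives
\begin{equation}\label{dyad}
\begin{gathered}
\int_{T/2}^T(D+\|\cN\|)^2\ls E_*^2T^{-1/2},\qquad \int_{T/2}^T\Lambda^2\ls E_*^2,\qquad \int_0^T\Lambda\ls E_*T^{1/2},\\
\int_0^TD\ls E_*T^{1/4},\qquad \int_0^T\|\cN\|\ls(\e+E_*)E_*T^{1/4}.
\end{gathered}
\end{equation}
Let $\pt_\kappa=\pt_t+\kappa\pt_y$. A \emph{$\kappa$-test function of size $B$} is a function $\psi(t,y)$ with values in the range of $\Pi_\kappa$, such that $\psi,\pt_t\psi\in C_tH^3$ and
\[
\|\pt_y^k\psi\|\le BT^{1/4-k/2}\quad(k=1,2,3),\qquad \|\pt_\kappa\pt_y^k\psi\|\le BT^{-3/4-k/2}\quad(k=1,2).
\]
For $\kappa\ne0$, integrating $\pt_\kappa|G|^2$ over a half-line gives
\begin{equation}\label{pass}
\sup_y\int|G(t,y)|^2dt\ls\sup_t\|G\|^2+\int\|G\|\,\|\pt_\kappa G\|\,dt .
\end{equation}

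\begin{lemma}\label{dual}
If $\psi$ is a $\kappa$-test function of size $B$ on $[0,t_*]$, with $t_*\le T$, then
\[
\la\psi,z\ra\Big|_0^{t_*}=\int_0^{t_*}\Big\{\la\pt_\kappa\psi+\sC_\kappa\pt_y^2\psi,z\ra+\sigma'\,\bk\cdot\psi(t,0)-\la\pt_y\psi,\cN\ra\Big\}dt+O(BE_*T^{-1/5}).
\]
\end{lemma}

\begin{proof}
Let $\mathsf K=-(\sB-\kappa)^{-1}(I-\Pi_\kappa)\sC$, and test (\ref{NS}) with $\psi+\mathsf K\pt_y\psi$. We have
\[
(\pt_t+\sB\pt_y+\sC\pt_y^2)(\psi+\mathsf K\pt_y\psi)=\pt_\kappa\psi+\sC_\kappa\pt_y^2\psi+\cO(BT^{-5/4}).
\]
The last term contributes $\ls BT^{-5/4}\int E\ls BE_*T^{-1/2}$. We also have
\[
\|\pt_y\psi\|_\infty\ls BT^{-1/2},\qquad \|\pt_y^2\psi\|+\|\pt_t\pt_y\psi\|+\|\pt_t\pt_y^2\psi\|\ls BT^{-3/4}.
\]
By (\ref{dyad}), the terms $\cOl(D)$, $\pt_y\cO(\Lambda)$ and $\pt_t\cO(\Lambda)$ contribute $\ls BE_*T^{-1/4}$, including boundary terms. So do all remaining terms that contain $\mathsf K$.

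It remains to pair $\pt_y\psi$ with $\sB\cOl(\Lambda)$. This gives zero if $\kappa=0$. Otherwise (\ref{pass}) gives $\sup_y\int|\pt_y\psi|^2dt\ls B^2T^{-1/2}$, while $\int_0^T\Lambda^2\ls E_*^2\log T$. The contribution is then $\ls BE_*T^{-1/4}\sqrt{\log T}$.
\end{proof}

Fix an even mollifier $\vartheta\in C_c^\infty$, with $\vartheta\ge0$, and put $\vartheta_\ell=\ell^{-1}\vartheta(\cdot/\ell)$. Fix also an even cutoff $\omega\in C_c^\infty$ equal to $1$ on $[-1,1]$. The weight
\[
\varpi_\kappa(t,y)=\exp\{-|y+\kappa(T-t)|/\sqrt T\}
\]
follows the line of speed $\kappa$ that reaches the front at time $T$. The next lemma says that waves with other speeds spend little time near that line.

\begin{lemma}\label{trans}
For $2\le T\le T_*$,
\[
\int_0^T\big\{\|\varpi_\kappa(I-\Pi_\kappa)z\|^2+\|\varpi_\kappa(I-\Pi_\kappa)\hat z\|^2\big\}dt\ls E_*^2T^{3/8}.
\]
\end{lemma}

\begin{proof}
Let $\kappa'\ne\kappa$, $\ell=T^{3/8}$ and $Z=\vartheta_\ell*\Pi_{\kappa'}z$. By (\ref{euler}), $\pt_{\kappa'}Z=\cO(\ell^{-1}\Lambda+\ell^{-1/2}D)$. The function $H=T^{-1/2}\int_{-\infty}^y\varpi_\kappa^2$ lies in $[0,1]$, and
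\[
\frac d{dt}\int H|Z|^2=(\kappa'-\kappa)T^{-1/2}\|\varpi_\kappa Z\|^2+O\big(E(\ell^{-1}\Lambda+\ell^{-1/2}D)\big).
\]
Integrating over $[\ell^2,T]$,
\[
\int_{\ell^2}^T\|\varpi_\kappa Z\|^2\ls E_*^2T^{1/2}\{\ell^{-1}+\ell^{-1}T^{1/4}+\ell^{-1/2}\log T\}\ls E_*^2T^{3/8}.
\]
By (\ref{zhat}), replacing $Z$ by $\Pi_{\kappa'}z$ or $\Pi_{\kappa'}\hat z$ costs $\int_{\ell^2}^T(\ell^2D^2+\Lambda^2)\ls E_*^2\ell$. Finally, $\int_0^{\ell^2}E^2\ls E_*^2\ell$.
\end{proof}

We can now estimate the source. Put $\sigma_*=\sup_{t\le T_*}|\sigma(t)|$, and set $\sigma=0$ for $t<0$.

\begin{lemma}\label{source}
For every small $\eta>0$,
\begin{equation}\label{sig1}
\sigma_*\le C_\eta\e+\{C\eta^{1/4}+C_\eta(\e+E_*)\}E_* .
\end{equation}
For $2\le T\le T_*$, $0\le h\le\sqrt T$ and $P\ge2$,
\begin{equation}\label{sig2}
\|\sigma-\sigma(\cdot-h)\|_{L^2(0,T)}\ls T^{1/4}\{P^{1/2}\sigma_*+P^{-1/6}E_*\}.
\end{equation}
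\end{lemma}

\begin{proof}
On the range of $\Pi_0$ define
\[
\Psi(\tau,y)=\mathrm{erfc}\big(|y|(4\tau\sC_0)^{-1/2}\big)\,\alpha,\qquad \alpha=\frac{\sC_0^{-1/2}\bk_0}{\bk_0\cdot\sC_0^{-1/2}\bk_0}.
\]
Then $\bk\cdot\Psi(\tau,0)=1$, and $(\pt_\tau-\sC_0\pt_y^2)\Psi=C_0\tau^{-1/2}\bk_0\,\delta_0$ for a constant $C_0$. Apply Lemma \ref{dual} on $[0,T]$ to
\[
\psi=\vartheta_\ell*\Psi(T-t+\eta T,\cdot),\qquad \ell=\eta^2\sqrt T,
\]
which is a $0$-test function of size $C_\eta$.

The left side in the lemma is $O(\e+\eta^{1/4}E_*)$, since $\|\psi(0)\|_\infty\ls1$ and $\|\psi(T)\|\ls(\eta T)^{1/4}$. The function $\bk\cdot\psi(t,0)-1$ has supremum and total variation $\ls\eta$. So the source term is $\sigma(T)+O(\eta\sigma_*)$. The term with $\cN$ is at most $C_\eta(\e+E_*)E_*$. The remaining integral is
\[
\ls(\eta T)^{-1/2}\int_0^T|\la\vartheta_\ell,\bk_0\cdot z\ra|\,dt,\qquad \bk_0\cdot z=\bk\cdot\hat z+\bk\cdot(z-\hat z)-\bk\cdot(I-\Pi_0)z .
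\]
Because $\bk\cdot\hat z(0)=0$, we have $|\la\vartheta_\ell,\bk\cdot\hat z\ra|\ls\ell^{1/2}D$. This contributes $\ls\eta^{1/2}E_*$. The other two pieces contribute at most $C_\eta E_*T^{-1/16}$, by (\ref{dyad}) and Lemma \ref{trans}. Thus
\[
|\sigma(T)|\le C\e+C\eta\sigma_*+\{C\eta^{1/4}+C_\eta(\e+E_*+T^{-1/16})\}E_* .
\]
Choose $T_\eta\ge2$ with $C_\eta T_\eta^{-1/16}\le\eta^{1/4}$. For $T\le T_\eta$ use instead $|\sigma(T)|\ls T_\eta\e$. Taking the supremum over $T$ proves (\ref{sig1}).

For (\ref{sig2}), test (\ref{euler}) with $\omega(y/\ell)\bk_0$, where $\ell\ge1$. Since $\sB\bk_0=0$ and $|\la\omega(\cdot/\ell),z\ra|\ls\ell\Lambda$,
\[
|\sigma(t)-\sigma(t-h)|\ls\ell\{\Lambda(t)+\Lambda(t-h)\}+\ell^{-1/2}\int_{t-h}^t(D+\|\cN\|).
\]
For $P\sqrt T\le\tau\le T$ choose $\ell=T^{1/3}\tau^{-1/6}$. By (\ref{dyad}), the $L^2$ norm of the right side over $[\tau,2\tau]\cap[0,T]$ is
\[
\ls E_*(\ell+\ell^{-1/2}T^{1/2}\tau^{-1/4})\ls E_*T^{1/3}\tau^{-1/6}.
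\]
Sum over $\tau=2^jP\sqrt T$. On $[0,P\sqrt T]$ use $|\sigma|\le\sigma_*$.
\end{proof}

\begin{proof}[Proof of (\ref{rate})]
Let $\mathbf P_N$ be the projection on frequencies at most $N/\sqrt T$, and let $t_*\in[T/2,T]$. Take $G=\mathbf P_NG$ with $\|G\|=1$ and with values in the range of $\Pi_\kappa$. We apply Lemma \ref{dual} to
\[
\psi(t)=T^{1/4}\exp\{(t_*-t)(\kappa\pt_y+\sC_\kappa\pt_y^2)\}G .
\]
This function has size $C_N$ and satisfies $\|\psi\|_\infty\le C_N$ and $\pt_\kappa\psi+\sC_\kappa\pt_y^2\psi=0$.

Let $F(t)=\bk\cdot\psi(t,0)$. If $\kappa=0$, then $|F'|\le C_N/T$, so $|\int F\sigma'|\le C_N\sigma_*$. If $\kappa\ne0$, then (\ref{pass}) gives $\|F\|_{L^2_t}\le C_NT^{1/4}$ and $\|F'\|_{L^2_t}\le C_NT^{-1/4}$. Let $\bar\sigma(t)$ be the mean of $\sigma$ over $[t-\sqrt T,t]$. Then
\[
\int_0^{t_*}F\sigma'=\int_0^{t_*}F\bar\sigma'+F(\sigma-\bar\sigma)\Big|_0^{t_*}-\int_0^{t_*}F'(\sigma-\bar\sigma).
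\]
By (\ref{sig2}), this is at most $C_N(P^{1/2}\sigma_*+P^{-1/6}E_*)$ in absolute value. Taking the supremum over $G$ and $\kappa$,
\[
T^{1/4}\|\mathbf P_Nz(t_*)\|\le\Omega:=C_N\{\e+P^{1/2}\sigma_*+(P^{-1/6}+\e+E_*+T^{-1/5})E_*\}.
\]

By (\ref{zhat}), $\fh\ls\|\mathbf P_Nz\|+N^{-1}\sqrt T\,D+\Lambda$. Now $E$ is nonincreasing and $E\ls\|g\|$. Averaging (\ref{L2}) over $[3T/4,T]$ therefore gives
\[
E(T)^2\ls\e^2e^{-\nu_0T/4}+\frac1T\int_{T/2}^T\fh^2\ls T^{-1/2}\{\e^2+\Omega^2+(N^{-2}+T^{-1/2})E_*^2\},
\]
with constants independent of $N$. Insert (\ref{sig1}). Choose in this order $N$ large, $P$ large, $\eta$ small and $T_1$ large. Use the last inequality for $T\ge T_1$, and $E(T)\ls\e$ for $T\le T_1$. For small $\e$ we obtain
\[
E_*\le C\e+\tfrac12E_*+CE_*^2 .
\]
Since $E_*$ is continuous in $T_*$ and is $\ls\e$ at $T_*=0$, it follows that $E_*\ls\e$ for all $T_*$. As $\fm\ls\fh\ls E$, Lemma \ref{linf} and (\ref{m4}) now give (\ref{rate}).
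\end{proof}

\section{Selection of the Front.}

The estimates of Section 6 now hold for all $T\ge2$, with $E_*\ls\e$. In this section the solution is fixed and $o(\cdot)$ refers to $T\to\infty$. The term $\cN$ is critical, so it could a priori affect the limit of $a$. We show that it does not.

\begin{lemma}\label{small}
We have $\int_0^T\|\cN''\|\,dt=o(T^{1/4})$ and, for each $\kappa$, $\int_0^T\|\varpi_\kappa\Pi_\kappa\cN'\|_{L^1}dt=o(T^{1/2})$.
\end{lemma}

\begin{proof}
Put $Y_\kappa=\|\varpi_\kappa\Pi_\kappa\hat z\|$ and $Z_\kappa=\|\varpi_\kappa(I-\Pi_\kappa)\hat z\|$. Interpolation on $|y|\le\sqrt T$ gives $|\tilde u_1(0)|^2\ls T^{-1/2}Z_0^2+Z_0D$. By Lemma \ref{trans}, $\int_{\eta T}^T|\tilde u_1(0)|^2=o(1)$ for each $\eta>0$. Also $\int_0^{\eta T}E|\tilde u_1(0)|\ls\int_0^{\eta T}E\Lambda\ls(\eta T)^{1/4}$ for large $T$. Since $\delta(t)\to0$, the first claim follows.

By Lemma \ref{trans}, $\int_0^TEZ_\kappa=o(T^{1/2})$. With (\ref{Nstr}), this proves the second claim for $\kappa=0$. For $\kappa=\pm c$ we have $\|\varpi_\kappa\cN'\|_{L^1}\ls E(Y_\kappa+Z_\kappa)$, and $E\ls T^{1/4}t^{-1/2}$ on $(0,T]$. So it suffices to show that
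\[
\mathcal Y:=T^{-1/4}\int_0^Tt^{-1/2}Y_\kappa\,dt\to0 .
\]
Fix a small $\eta$, let $t_*\in[\eta T,(1-\eta)T]$, and put $\tau=t_*-t+\eta^2T$. For $G$ with $\|G\|=1$ and values in the range of $\Pi_\kappa$, let
\[
\psi(t,y)=T^{1/4}\big[e^{\tau\sC_\kappa\pt_y^2}(\varpi_\kappa(t_*)G)\big](y+\kappa(t_*-t)).
\]
This is a $\kappa$-test function of size $C_\eta$, and $\pt_\kappa\psi+\sC_\kappa\pt_y^2\psi=0$. The Gaussian bounds for the heat kernel give
\[
|\psi|\le C_\eta\varpi_\kappa,\qquad |\pt_y\psi|\ls T^{1/4}\tau^{-3/4}\varpi_\kappa ,
\]
where the last constant does not depend on $\eta$.

We apply Lemma \ref{dual}. The initial term is $o(1)$ by dominated convergence, since $z(0)\in L^1$ and $\varpi_\kappa(0,y)\to0$. The source term is $o(1)$, since $\varpi_\kappa(t,0)\le e^{-c\eta\sqrt T}$ for $t\le t_*$. The terms with $\cN''$ and $EZ_\kappa$ are $o(1)$ by the above. Take the supremum over $G$, and use (\ref{zhat}) to remove the smoothing $e^{\eta^2T\sC_\kappa\pt_y^2}$. Uniformly in $t_*$, we get
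\[
Y_\kappa(t_*)\ls\Lambda(t_*)+\eta\sqrt T\,D(t_*)+o(T^{-1/4})+\e\int_0^{t_*}(t_*-t)^{-3/4}t^{-1/4}Y_\kappa(t)\,dt .
\]
Multiply by $T^{-1/4}t_*^{-1/2}$ and integrate over $[\eta T,(1-\eta)T]$, using
\[
\int_t^\infty t_*^{-1/2}(t_*-t)^{-3/4}dt_*=Ct^{-1/4}.
\]
On the rest of $[0,T]$ use $Y_\kappa\ls t^{-1/4}$. With (\ref{dyad}), this gives $\mathcal Y\ls\eta^{1/4}+o(1)+\e\mathcal Y$. Absorb the last term, let $T\to\infty$, and then let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of (\ref{shift})]
Let $\mathbf l=\sA^{-1/2}\mathbf e$, so that $\mathbf l\cdot z=\varsigma(n_1-n_2)$. For $0<\eta\le1$ define $\Theta=\sum_\kappa\Theta_\kappa$, where
\[
\Theta_\kappa(t,y)=\mathrm{erf}\Big((y+\kappa(T-t))\,\{4(T-t+\eta T)\sC_\kappa\}^{-1/2}\Big)\Pi_\kappa\mathbf l .
\]
Then $\pt_\kappa\Theta_\kappa+\sC_\kappa\pt_y^2\Theta_\kappa=0$ and $|\pt_y\Theta_\kappa|\le C_\eta T^{-1/2}\varpi_\kappa$. Moreover $\Theta(t,-y)=-\mathsf R\Theta(t,y)$. Hence $\bk\cdot\Theta(t,0)=0$, and the source terms cancel when we sum over $\kappa$.

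Apply Lemma \ref{dual} to each $\omega(y/L)\Theta_\kappa$, sum, and let $L\to\infty$ at fixed $T$. Derivatives of the cutoff are $O(L^{-1/2})$ in $L^2$ and disappear. At time $T$ we use $\|\Theta(T)-\varsigma\mathbf l\|\ls1+(\eta T)^{1/4}$. We also use the conservation of the two masses, in the form
\[
\lim_{L\to\infty}\int\omega(y/L)(n_1-n_2)(T,y)\,dy=\mathsf m_1-\mathsf m_2+2(\rho^+-\rho^-)a(T).
\]
The result is
\begin{multline*}
\mathsf m_1-\mathsf m_2+2(\rho^+-\rho^-)a(T)\\
=\la\Theta(0),z(0)\ra-\sum_\kappa\int_0^T\la\pt_y\Theta_\kappa,\cN\ra\,dt+O\big(\e\eta^{1/4}+\e C_\eta T^{-1/5}\big).
\end{multline*}
With $\eta=1$, (\ref{dyad}) gives $|a(T)|\ls\e$ for $T\ge2$. For $T\le2$ this follows from (\ref{bound}).

For fixed $\eta$, the integral is $o(1)$ by Lemma \ref{small}. Also $\Theta(0,y)\to(\Pi_c-\Pi_{-c})\mathbf l=\sB\mathbf l/c$, boundedly and pointwise. Since $\sB\mathbf l\cdot z=\frac12(\rho^+-\rho^-)\,\bi\cdot q$,
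\[
\la\Theta(0),z(0)\ra\to(\rho^+-\rho^-)\frac{\mathsf p_1}{2c}.
\]
Let $T\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of (\ref{sharp})]
Suppose that $\mathsf p_j\ne0$. Let $\mathbf l_j$ be the vector for which $\mathbf l_j\cdot z$ is the $j$-th momentum density. Apply Lemma \ref{dual} to
\[
\psi_\kappa=\omega\Big(\frac{y-\kappa t}{N\sqrt T}\Big)\Pi_\kappa\mathbf l_j
\]
and sum over $\kappa$. The source terms cancel. Indeed, for $j=2,3$ we have $\mathbf l_j=\Pi_0\mathbf l_j$ and $\bk\cdot\mathbf l_j=0$. For $j=1$ we have $\Pi_0\mathbf l_1=0$, $\bk\cdot\Pi_c\mathbf l_1=-\bk\cdot\Pi_{-c}\mathbf l_1$, and $\omega$ is even. The initial term tends to $\mathsf p_j$. By (\ref{dyad}),
\[
|\mathsf p_j|\ls N^{1/2}T^{1/4}E(T)+N^{-1/2}+o(1).
\]
For $N$ large this gives $\liminf T^{1/4}E(T)>0$. By Lemma \ref{coerc}, $E(T)\ls\|(f(T)-M^a)/\sqrt{M^a}\|$ for every $a$, because the upper bound there uses no smallness. This completes the proof of Theorem \ref{decay}.
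\end{proof}

\end{document}
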